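\documentclass[12pt]{amsart}

\usepackage{amsmath, amsthm, amssymb}
\usepackage{tikz}
\usepackage[hidelinks]{hyperref}

\newcommand{\calF}{\mathcal{F}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\cover}[1]{{\widetilde{#1}}}
\newcommand{\bdy}{\partial}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem*{maintheorem}{Theorem~\ref{Thm:Main}}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}

\title[Connecting essential triangulations by coning]
{Connecting essential triangulations: \\ a short proof via coning}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
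Kalelkar, Schleimer, and Segerman proved that, for a labelling $L$ with infinite image, the non-isolated $L$--essential ideal triangulations of a three-manifold are connected by 2-3 and 3-2 moves.
We give a short proof.
Like theirs, it starts from their earlier theorem in which 0-2 and 2-0 moves are also permitted.
We eliminate these moves using a single local construction: coning a shellable ball from a neighbouring ideal vertex.
The elimination needs only five labels.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Moving between triangulations}

Local moves let us compare the many triangulations of a manifold one step at a time.
In dimension three, Pachner's theorem~\cite{Pachner91} supplies four such moves.
Two of them, the 2-3 and 3-2 moves, add and remove no vertices, and so make sense for ideal triangulations.
By work of Matveev~\cite{Matveev07}, Piergallini~\cite{Piergallini88}, and Amendola~\cite{Amendola05}, these two suffice to join any pair of ideal triangulations of a manifold, provided each has more than one tetrahedron.

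Throughout, $M$ denotes a compact connected three-manifold whose boundary is non-empty.
An ideal triangulation of $M$ is \emph{essential} if no edge can be homotoped, fixing its ends, into $\bdy M$.
This property is needed to solve Thurston's gluing equations~\cite{SegermanTillmann11}, and hence to define quantities such as the 1-loop invariant~\cite{DimofteGaroufalidis13}.
A 2-3 move can destroy it.

Kalelkar, Schleimer, and Segerman study a more general property.
They fix an equivariant labelling $L$ of the boundary components of the universal cover, and call a triangulation \emph{$L$--essential} if each lifted edge joins two different labels.
We write $\TT(M,L)$ for the set of these triangulations.
Their first paper proves the following~\cite[Theorem~6.1]{KSS1}.

\begin{theorem}[Kalelkar--Schleimer--Segerman]
\label{Thm:FourMoves}
Suppose that the labelling $L$ takes infinitely many values.
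Then any two members of $\TT(M,L)$ are joined, within $\TT(M,L)$, by a sequence of 2-3, 3-2, 0-2, and 2-0 moves. \qed
\end{theorem}

A member of $\TT(M,L)$ is \emph{isolated} if no 2-3 or 3-2 move takes it to a member of $\TT(M,L)$.
Such triangulations exist~\cite[Section~2]{KSS2}.
We write $\TT^\circ(M,L)$ for the set of members that are not isolated.
Their second paper is devoted to removing the 0-2 and 2-0 moves from Theorem~\ref{Thm:FourMoves}, with the following outcome~\cite[Theorem~3.5]{KSS2}.

\begin{maintheorem}
Suppose that the labelling $L$ takes infinitely many values.
Then any two members of $\TT^\circ(M,L)$ are joined, within $\TT^\circ(M,L)$, by a sequence of 2-3 and 3-2 moves.
\end{maintheorem}

Our purpose is to give a simpler proof.
We begin where~\cite{KSS2} begins, with Theorem~\ref{Thm:FourMoves}.
We assume no other result from either paper.

\subsection{Earlier work}

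When there are no labels, Matveev builds a 0-2 move by first making it at a corner of a face of the dual spine and then sliding it into position~\cite[Proposition~1.2.8 and Lemma~1.2.11]{Matveev07}.
With labels, every nearby 2-3 move may be forbidden.
The solution in~\cite[Sections~4--6]{KSS2} is to fetch a label that occurs nowhere around the face.
Its route, embedded in the universal cover, may run over itself and over the site of the 0-2 move in $M$.
To control this, that paper develops augmented 2-3 moves, two kinds of nature reserve move, handle structures, and a recursive rebuilding of the entire spine.

Three observations let us do without this apparatus.
First, when the tetrahedra to one side of the 0-2 move are distinct, we are only stuck if they carry just four labels.
Then \emph{any} fifth label will do, and the nearest one arrives by ordinary 2-3 moves along a path embedded in $M$.
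Second, since disjoint 0-2 moves commute, this special case gives every 0-2 move performed on two distinct triangles.
Third, the same commutation disposes of the remaining 0-2 moves, and of isolated triangulations, in a few lines.

Several ingredients are borrowed.
The sliding is Matveev's.
From~\cite{KSS2} we take Lemma~\ref{Lem:Live} and the argument for Lemma~\ref{Lem:Chord}(\ref{Itm:Half}).
We also take from there the ideas of transporting a label by 2-3 moves, of making the same moves before and after the 0-2 move, of using small 0-2 moves to break loops and to shield an end of an arc, and of sliding from an edge that the face meets only once.
Lemma~\ref{Lem:Cone} adapts the standard conversion of a shellable ball into a cone; see Lickorish~\cite[Lemma~5.7]{Lickorish99}, following Pachner, and Mijatovi\'c~\cite[Section~4]{Mijatovic03}.

\subsection{Outline}

Section~\ref{Sec:Background} fixes notation.
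In Section~\ref{Sec:Chords} we single out the 0-2 moves along \emph{chords} and reduce Theorem~\ref{Thm:Main} to Proposition~\ref{Prop:Chord}, which realises these by 2-3 and 3-2 moves.
We prove the proposition for \emph{simple} chords in Section~\ref{Sec:Simple}, and for all chords in Section~\ref{Sec:General}.

\section{Background}
\label{Sec:Background}

\subsection{Triangulations and their dual foams}

An \emph{ideal triangulation} $\calT$ of $M$ consists of finitely many tetrahedra, with their triangles glued in pairs, and an identification of the quotient (less its vertices) with the interior of $M$.
The dual two-complex $\calF \subset M$ is a \emph{foam}.
We work up to isotopy, and we treat $\calT$ and $\calF$ as interchangeable.

From now on the cells of $\calT$ are called ideal vertices, ideal edges, triangles, and tetrahedra.
The words \emph{vertex}, \emph{edge}, and \emph{face} refer to $\calF$; these are dual to tetrahedra, triangles, and ideal edges respectively.
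The one-skeleton of $\calF$ is a connected four-valent graph.
An edge with both ends at one vertex is a \emph{loop}.

Each face is the image of a polygon, under a map that is injective on the interior but perhaps not on the boundary.
We use the same name for the face and the polygon.
The boundary of the polygon is made of \emph{model edges}, which meet at \emph{corners}.
Exactly three model edges lie over each edge of $\calF$.
Each pair of edge-ends at a vertex of $\calF$ is spanned by exactly one corner.

\subsection{Labellings}

Write $\Delta_M$ for the set of boundary components of the universal cover of $M$.
These are the ideal vertices of the lifted triangulation $\cover{\calT}$.

\begin{definition}
A \emph{labelling} is an equivariant map $L$ from $\Delta_M$ to a set on which $\pi_1(M)$ acts.
The triangulation $\calT$ is \emph{$L$--essential} if the two ends of each ideal edge of $\cover{\calT}$ have different labels.
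\end{definition}

We fix $L$, and shorten $\TT(M,L)$ and $\TT^\circ(M,L)$ to $\TT$ and $\TT^\circ$.
We name a simplex of $\calT$ by the ideal vertices of a lift, choosing adjacent lifts for adjacent simplices.
By equivariance, translating the lifts has no effect on which labels are equal.

Suppose that the face $f$ is dual to the ideal edge $NS$.
Its model edges $e_i$, taken in cyclic order, are dual to triangles $NSx_i$.
The corner between $e_{i-1}$ and $e_i$ is dual to the tetrahedron $NSx_{i-1}x_i$.
We call $L(x_i)$ the \emph{label} of $e_i$.
If $\calF$ lies in $\TT$ then consecutive model edges have different labels.
In particular, no face is a monogon.

\subsection{The 2-3 move}

Suppose that $\calF$ lies in $\TT$.
Consider an edge $e$, dual to the triangle between the tetrahedra $abcd$ and $abcd'$.
If $e$ is not a loop then the \emph{2-3 move} along $e$ replaces these by $abdd'$, $bcdd'$, and $cadd'$.
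It changes the foam only near $e$.
Its inverse, the \emph{3-2 move}, applies to any ideal edge of degree three whose three tetrahedra are distinct.

\begin{definition}
The edge $e$ is \emph{live} if $L(d) \neq L(d')$.
It is \emph{$L$--flippable} if it is live and is not a loop.
\end{definition}

So the 2-3 moves that stay in $\TT$ are those along $L$--flippable edges.
If a 3-2 move applies to $dd'$ then the edge dual to $add'$ is $L$--flippable, as $L(b) \neq L(c)$.
Hence $\calF$ lies in $\TT^\circ$ exactly when it has an $L$--flippable edge.

We write $\calF \sim \calG$ if these foams are joined by 2-3 and 3-2 moves within $\TT$.
Such a sequence, if it starts in $\TT^\circ$, remains there.

\subsection{The 0-2 move}

An \emph{arc} of $\calF$ is an arc $\delta$ properly embedded in the polygon of a face $f$, missing the corners, whose two endpoints have distinct images in $M$.
Its \emph{sides} are the two components of $f - \delta$.
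When we say that an arc misses, or is disjoint from, another set we refer to their images in $M$.

Suppose that $\delta$ ends on model edges dual to $NSa$ and $NSb$.
The \emph{0-2 move} along $\delta$ opens up these triangles and inserts a pillow.
This consists of two tetrahedra $P$ and $P'$, both of the form $NSab$, glued to each other along $Nab$ and $Sab$.
We call the new foam $\calF[\delta]$.
It differs from $\calF$ only near $\delta$, in the following ways; see Figure~\ref{Fig:0-2}.
\begin{itemize}
\item[(E)]
The one-skeleton is cut at the endpoints of $\delta$.
On each side of $\delta$, the two loose ends are attached to a new vertex.
The two new vertices are joined by two new edges, which bound a new bigon.
\item[(F)]
The face $f$ is cut into two faces; in each, the copy of $\delta$ contributes one corner, at a new vertex.
No faces merge.
Over each endpoint of $\delta$ there are two further points on the boundaries of polygons.
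Each of these is replaced by two corners, one at each new vertex.
\end{itemize}

\begin{figure}[htbp]
\centering
\begin{tikzpicture}[scale=0.9]
\fill[black!10] (-2,0) rectangle (2,2);
\draw[thick] (-2,0) -- (2,0);
\draw[thick] (-2,2) -- (2,2);
\draw[thick, dashed] (0,0) -- (0,2);
\node[left] at (0,1) {$\delta$};
\node at (1.3,1) {$f$};
\node[above] at (0,2) {$NSa$};
\node[below] at (0,0) {$NSb$};
\draw[->] (2.6,1) -- (3.6,1);
\begin{scope}[xshift=6.4cm]
\fill[black!10] (-2.2,0) -- (-0.7,1) -- (-2.2,2) -- cycle;
\fill[black!10] (2.2,0) -- (0.7,1) -- (2.2,2) -- cycle;
\draw[thick] (-2.2,0) -- (-0.7,1) -- (-2.2,2);
\draw[thick] (2.2,0) -- (0.7,1) -- (2.2,2);
\draw[thick] (-0.7,1) to[bend left=45] (0.7,1);
\draw[thick] (-0.7,1) to[bend right=45] (0.7,1);
\fill (-0.7,1) circle (2pt);
\fill (0.7,1) circle (2pt);
\node at (-0.7,1.55) {$P$};
\node at (0.7,1.55) {$P'$};
\end{scope}
\end{tikzpicture}
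\caption{The effect of a 0-2 move on the one-skeleton and on the face $f$.}
\label{Fig:0-2}
\end{figure}

We call $\delta$ \emph{essential} if $L(a) \neq L(b)$.
For $\calF$ in $\TT$, this is exactly the condition for $\calF[\delta]$ to lie in $\TT$.
Moves with disjoint supports commute.
In particular, if $\delta$ and $\epsilon$ are disjoint essential arcs then each remains essential after the move along the other, and
\[
\calF[\delta][\epsilon] = \calF[\epsilon][\delta].
\]

\section{Live edges and chords}
\label{Sec:Chords}

Here again is the theorem to be proved.

\begin{theorem}
\label{Thm:Main}
Suppose that the labelling $L$ takes infinitely many values.
Then any two members of $\TT^\circ(M,L)$ are joined, within $\TT^\circ(M,L)$, by a sequence of 2-3 and 3-2 moves.
\end{theorem}

We first locate a live edge, arguing as in~\cite[Lemma~3.7]{KSS2}.

\begin{lemma}
\label{Lem:Live}
Suppose that $L$ takes at least five values.
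Then every foam in $\TT$ has a live edge.
\end{lemma}

\begin{proof}
If there is no live edge then adjacent tetrahedra of $\cover{\calT}$ carry the same four labels.
As $\cover{\calT}$ is connected, $L$ takes only four values.
\end{proof}

\subsection{Chords}

In this subsection $\calF$ is any foam in $\TT$.

\begin{definition}
A \emph{chord} is an essential arc whose endpoints lie on different edges of $\calF$.
It is a \emph{corner chord} if one of its sides, the \emph{small side}, contains exactly one corner.
\end{definition}

The endpoints of a chord $\delta$ cannot collide as they move along their edges.
So $\calF[\delta]$ depends only on the two model edges that $\delta$ joins.
In particular, we may shrink a corner chord $\epsilon$ towards its corner until it and its small side miss any given essential arc $\delta$.
We call this \emph{shrinking $\epsilon$ away from $\delta$}.
Afterwards $\epsilon$ is a corner chord of $\calF[\delta]$ as well, by part~(\ref{Itm:Persist}) of the next lemma.

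\begin{lemma}
\label{Lem:Chord}
Suppose that $\delta$ is a chord of $\calF$.
\begin{enumerate}
\item
\label{Itm:Persist}
If $\epsilon$ is an essential arc disjoint from $\delta$ then $\delta$ is a chord of $\calF[\epsilon]$.
\item
\label{Itm:Loops}
The loops of $\calF[\delta]$ are the loops of $\calF$ that miss $\delta$.
\item
\label{Itm:Half}
If $\delta$ ends on a live edge $e$ then at least one of the two halves of $e$ is $L$--flippable in $\calF[\delta]$.
\item
\label{Itm:NonIsolated}
If $\calF$ lies in $\TT^\circ$ then so does $\calF[\delta]$.
\end{enumerate}
\end{lemma}

\begin{proof}
By (E), a 0-2 move never merges edges; this gives~(\ref{Itm:Persist}).
An edge that meets $\delta$ is cut exactly once, so each half joins an old vertex to a new one.
The two edges of the bigon are not loops either; this gives~(\ref{Itm:Loops}).

For~(\ref{Itm:Half}), say that $e$ joins $NSad$ to $NSad'$.
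Its halves join these to tetrahedra of the form $NSab$.
Since $L(d) \neq L(d')$, at least one of these two labels is not $L(b)$.

For~(\ref{Itm:NonIsolated}), take an $L$--flippable edge of $\calF$.
If it misses $\delta$ then it is $L$--flippable in $\calF[\delta]$.
Otherwise~(\ref{Itm:Half}) applies.
\end{proof}

\begin{lemma}
\label{Lem:Corner}
Every model edge $e$ has a corner at which it meets a model edge lying over a different edge of $\calF$.
\end{lemma}

\begin{proof}
If not, each of the corners of $e$ spans the two ends of the edge under $e$.
At most one corner does this.
So the face containing $e$ is a monogon, which is impossible.
\end{proof}

Fix such a corner.
Starting from any interior point of $e$, we may draw an arc that runs close beside $e$ and stops just beyond this corner.
This is a corner chord; we say that it runs \emph{along} $e$.

\subsection{Reduction to chords}

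We prove the following in Sections~\ref{Sec:Simple} and~\ref{Sec:General}.
It holds for every labelling.

\begin{proposition}
\label{Prop:Chord}
Suppose that $\calF$ lies in $\TT^\circ$ and that $\delta$ is a chord of $\calF$.
Then $\calF \sim \calF[\delta]$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{Thm:Main}]
Suppose that $\calF$ lies in $\TT$.
A \emph{key} for $\calF$ is a corner chord $\kappa$ such that $\calF[\kappa]$ lies in $\TT^\circ$.
Keys exist: by Lemmas~\ref{Lem:Live} and~\ref{Lem:Corner} some corner chord ends on a live edge, and Lemma~\ref{Lem:Chord}(\ref{Itm:Half}) applies to it.
Given two keys $\kappa$ and $\kappa'$, shrink one away from the other.
Proposition~\ref{Prop:Chord} gives
\[
\calF[\kappa] \sim \calF[\kappa][\kappa'] = \calF[\kappa'][\kappa] \sim \calF[\kappa'].
\]
So the $\sim$--class of $\calF[\kappa]$ depends only on $\calF$; we denote it by $c(\calF)$.
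When $\calF$ lies in $\TT^\circ$, the proposition also shows that $c(\calF)$ is the class of $\calF$ itself.
By Theorem~\ref{Thm:FourMoves}, it now suffices to show that 2-3 and 0-2 moves within $\TT$ preserve $c$.

A 2-3 move joins two equivalent members of $\TT^\circ$, and so preserves $c$.

Next consider the 0-2 move along a chord $\delta$.
Shrink a key $\kappa$ for $\calF$ away from $\delta$.
The proposition gives
\[
\calF[\kappa] \sim \calF[\kappa][\delta] = \calF[\delta][\kappa].
\]
Thus $\kappa$ is also a key for $\calF[\delta]$, and $c(\calF) = c(\calF[\delta])$.

Last, consider an essential arc $\delta$ with both endpoints on one edge.
Of the three model edges over that edge, at least one contains no endpoint of $\delta$.
Draw a corner chord $\epsilon$ along it, disjoint from $\delta$, and starting over a point between the endpoints of $\delta$.
Then $\epsilon$ is a chord of both $\calF$ and $\calF[\delta]$.
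Also, $\delta$ is a chord of $\calF[\epsilon]$, since the edge has been cut between its endpoints.
Three applications of the previous paragraph give
\[
c(\calF) = c(\calF[\epsilon]) = c(\calF[\epsilon][\delta]) = c(\calF[\delta]). \qedhere
\]
\end{proof}

\begin{remark}
Apart from the appeal to Theorem~\ref{Thm:FourMoves}, we used only that $L$ takes five values or more.
This is automatic when $\TT^\circ$ is non-empty.
So, for any labelling at all, two members of $\TT^\circ$ that are joined in $\TT$ by 2-3, 3-2, 0-2, and 2-0 moves are also joined by 2-3 and 3-2 moves.
\end{remark}

The 0-2 move along a small arc cutting off a corner is known as a \emph{V-move}.
The existence of keys therefore recovers the other connectivity result of~\cite{KSS2}.

\begin{corollary}
Suppose that the labelling $L$ takes infinitely many values.
Then any two members of $\TT$ are joined, within $\TT$, by 2-3 moves, V-moves, and the inverses of these. \qed
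\end{corollary}

\section{Simple chords}
\label{Sec:Simple}

For the rest of the paper, $\calF$ lies in $\TT^\circ$ and $\delta$ is a chord of $\calF$, in the face $f$.
By Lemma~\ref{Lem:Chord}(\ref{Itm:NonIsolated}), the foam $\calF[\delta]$ also lies in $\TT^\circ$.
We say that $\delta$ is \emph{realisable} in $\calF$ if $\calF \sim \calF[\delta]$.

\subsection{Changing the foam}

To show that $\delta$ is realisable we may first alter $\calF$ in two ways.

\begin{lemma}
\label{Lem:Change}
Suppose that $\calG$ is obtained from $\calF$ by either
\begin{enumerate}
\item
\label{Itm:ByFlip}
a 2-3 move along an $L$--flippable edge that misses $\delta$, or
\item
\label{Itm:ByChord}
a 0-2 move along a chord that misses $\delta$ and is realisable in both $\calF$ and $\calF[\delta]$.
\end{enumerate}
Then $\calG$ lies in $\TT^\circ$ and has $\delta$ as a chord.
If $\delta$ is realisable in $\calG$ then it is realisable in $\calF$.
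\end{lemma}

\begin{proof}
Neither move merges edges, so $\delta$ remains a chord.
Each commutes with the 0-2 move along $\delta$.
Hence $\calF \sim \calG$ and $\calF[\delta] \sim \calG[\delta]$.
\end{proof}

\subsection{Coning}

Suppose that $D$ is a triangulated three-ball, not necessarily simplicial.
We say that $D$ is \emph{shellable from} its ideal vertex $z$ if it can be assembled from tetrahedra $u_0, \ldots, u_m$, in this order, as follows.
The tetrahedron $u_0$ contains $z$.
Each later $u_k$ is either glued to one boundary triangle, or is layered onto two boundary triangles across an ideal edge that they share.
Nothing is glued to a triangle containing $z$.

\begin{lemma}
\label{Lem:Cone}
Suppose that $D$ is shellable from $z$.
Let $\Sigma$ be the disc formed by the triangles of $\bdy D$ that do not contain $z$.
Then 2-3 and 3-2 moves inside $D$ turn it into the cone $z * \Sigma$.
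Every ideal edge that they create joins $z$ to another ideal vertex of $D$.
\end{lemma}

\begin{proof}
We induct on $m$.
If $m = 0$ then $D$ is already a cone.
Otherwise, first turn $u_0 \cup \dots \cup u_{m-1}$ into a cone from $z$, and write $u_m = abcd$.
If $u_m$ is attached along $abc$ alone then a 2-3 move replaces $zabc$ and $abcd$ by $zabd$, $zbcd$, and $zcad$.
This creates only the ideal edge $zd$.
If $u_m$ is attached along $abc$ and $abd$ then $ab$ is surrounded by the three distinct tetrahedra $zabc$, $zabd$, and $abcd$.
A 3-2 move replaces them by $zacd$ and $zbcd$.
In both cases we reach $z * \Sigma$.
\end{proof}

\subsection{Fetching a fifth label}

\begin{definition}
A chord is \emph{simple} if it has a side whose corners lie over distinct vertices of the foam.
\end{definition}

In this subsection we suppose that $\delta$ is simple, and we fix such a side.
Let $e_0, \ldots, e_n$ be the model edges that it meets, in order, with $e_i$ dual to $NSx_i$.
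Its corners lie over distinct vertices $v_1, \ldots, v_n$, dual to the tetrahedra $t_i = NSx_{i-1}x_i$.
Set $V = \{v_1, \ldots, v_n\}$.

Glue $t_i$ to $t_{i+1}$ along the \emph{inner} triangle $NSx_i$ for $0 < i < n$, and make no other identifications.
The result is a ball $B$, whose ideal vertices inherit labels.
Its boundary consists of the two \emph{end} triangles $NSx_0$ and $NSx_n$, and of two \emph{outer} triangles from each $t_i$.
In $\calT$ some of these boundary triangles may be glued to each other.
However, the end triangles are not glued together, because $\delta$ is a chord.
The edges dual to inner triangles miss $\delta$, as each triangle of a tetrahedron takes part in only one gluing.

Form a second ball $B'$ by layering the pillow onto $B$.
That is, glue $P = NSx_0x_n$ to the two end triangles, and then glue $P'$ to the other two triangles of $P$.
The two free triangles of $P'$ take the place of the end triangles, so $\bdy B' = \bdy B$.
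By (E), we pass from $\calF$ to $\calF[\delta]$ by replacing $B$ with $B'$.

\begin{lemma}
\label{Lem:FourLabels}
Suppose that $B$ carries only four labels.
Suppose that some $L$--flippable edge has an endpoint outside $V$.
Then $\delta$ is realisable.
\end{lemma}

\begin{proof}
Follow a shortest path in the one-skeleton of $\calF$ from $V$ to the given edge, and then traverse that edge.
We obtain an embedded path, with vertices $w_0, \ldots, w_k$ and $k \geq 1$, that meets $V$ only at $w_0$ and whose last edge is $L$--flippable.
We induct on the length $k$ of such a path.
By truncating, we may assume that only its last edge is live.

Suppose that $k > 1$.
Let $abdc'$, $abcd$, and $abcz$ be the tetrahedra dual to $w_{k-2}$, $w_{k-1}$, and $w_k$.
Then $L(c') = L(c) \neq L(z)$.
Perform the 2-3 move along the last edge.
That edge has no endpoint in $V$, so it misses $\delta$ and the move leaves $B$ intact.
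The triangle $abd$ now lies between $abdc'$ and the new tetrahedron $abdz$.
So its dual edge is $L$--flippable, and we have a path of length $k - 1$.
We are done by induction and Lemma~\ref{Lem:Change}(\ref{Itm:ByFlip}).

Suppose that $k = 1$.
The tetrahedron $t$ dual to $w_1$ is not one of the $t_i$.
It is glued to $B$ along the boundary triangle $\tau$ dual to our edge; let $z$ be its ideal vertex opposite $\tau$.
Each $t_i$ carries all four labels of $B$, and the edge is live.
So $L(z)$ does not occur in $B$, nor in $B'$.

Both of the balls $t \cup_\tau B$ and $t \cup_\tau B'$ are shellable from $z$.
After $t$, we add the tetrahedra in the following orders.
\begin{itemize}
\item
For $B$, begin with the $t_i$ that contains $\tau$ and work outwards to $t_1$ and to $t_n$.
Each is attached along one triangle.
\item
For $B'$, when $\tau$ is an outer triangle, do the same and then layer on $P$ and $P'$.
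\item
For $B'$, when $\tau$ is an end triangle, use the order $P', P, t_1, \ldots, t_n$.
Here $P$ is layered across $x_0x_n$, and $t_n$ is layered across the ideal edge $NS$ of $P$.
Each of the others is attached along one triangle.
\end{itemize}
The two balls have the same boundary, so Lemma~\ref{Lem:Cone} turns them into the same cone.
(By the Alexander trick, the cone is unique up to isotopy relative to its boundary.)
The moves take place inside the balls, so they can be made regardless of how the boundary triangles are glued.
They stay in $\TT$, since no other ideal vertex of either ball has the label $L(z)$.
Thus $\calF \sim \calF[\delta]$.
\end{proof}

\begin{lemma}
\label{Lem:Simple}
Every simple chord of a foam in $\TT^\circ$ is realisable.
\end{lemma}

\begin{proof}
We keep the notation above and induct on $n$.
Let $e$ be an $L$--flippable edge of $\calF$.
If $n = 1$ then Lemma~\ref{Lem:FourLabels} applies, because $B$ is a single tetrahedron and $e$ is not a loop.
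So corner chords are realisable.

Suppose that $n > 1$, and that the edge dual to some inner triangle $NSx_i$ is live.
It joins $v_i$ to $v_{i+1}$, so it is $L$--flippable, and it misses $\delta$.
The 2-3 move along it replaces the corners at $v_i$ and $v_{i+1}$ by a single corner, dual to the new tetrahedron $NSx_{i-1}x_{i+1}$.
The other corners of our side lie over other vertices, and are untouched.
So $\delta$ is still simple, and we are done by induction and Lemma~\ref{Lem:Change}(\ref{Itm:ByFlip}).

We may therefore assume that $L(x_{i-1}) = L(x_{i+1})$ for $0 < i < n$.
So $B$ carries only four labels.
By Lemma~\ref{Lem:FourLabels} we may also assume that both endpoints of $e$ lie in $V$.
Being live, $e$ is not dual to an inner triangle.
It is thus dual to a gluing of two triangles of $\bdy B$.
These are not both end triangles, so one is an outer triangle of some $t_i$.

Consider the corner at $v_i$ spanning the edge-ends dual to the two outer triangles of $t_i$.
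Let $\epsilon$ be a small arc cutting it off.
One of these edge-ends belongs to $e$, which is not a loop; so $\epsilon$ is a corner chord.
Shrink it away from $\delta$.
By the case $n = 1$ and Lemma~\ref{Lem:Change}(\ref{Itm:ByChord}), we may replace $\calF$ by $\calF[\epsilon]$.
This attaches a pillow to two outer triangles, leaving $B$ and $V$ as they were.
By Lemma~\ref{Lem:Chord}(\ref{Itm:Half}), one half of $e$ is now $L$--flippable.
It ends at a new vertex, so Lemma~\ref{Lem:FourLabels} applies.
\end{proof}

\section{General chords}
\label{Sec:General}

We now drop the assumption that $\delta$ is simple.
After two preparatory steps we slide a corner chord across $f$ until it becomes $\delta$, skipping the positions where it would not be essential.

\begin{figure}[htbp]
\centering
\begin{tikzpicture}[scale=0.95]
\fill[black!10] (-2.2,1.4) -- (2.2,1.4) -- (1.5,0) -- (2.2,-1.4) -- (-2.2,-1.4) -- cycle;
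\draw[thick] (-2.2,0) -- (1.5,0);
\draw[thick] (2.2,1.4) -- (1.5,0) -- (2.2,-1.4);
\fill (1.5,0) circle (2pt);
\draw[thick, dashed] (0,0) -- (0,1.4);
\draw[thick, dashed] (-1.1,0) .. controls (-1.1,-0.7) and (-0.7,-0.7) .. (0,-0.7) -- (1.85,-0.7);
\node[right] at (0,0.8) {$\delta$};
\node[below] at (0,0) {$p$};
\node[below] at (0.5,-0.7) {$\epsilon$};
\node[above] at (-1.8,0) {$e_0$};
\node[below] at (-1.8,0) {$e$};
\begin{scope}[xshift=6.2cm, yshift=-1.3cm]
\fill[black!10] (-0.3,0) -- (-1.2,2.3) -- (-0.7,2.6) -- (0.7,2.6) -- (1.2,2.3) -- (0.3,0) -- cycle;
\draw[thick] (-2,0) -- (2,0);
\draw[thick] (-2.2,1.7) -- (-0.7,2.6) -- (0.7,2.6) -- (2.2,1.7);
\fill (-0.7,2.6) circle (2pt);
\fill (0.7,2.6) circle (2pt);
\draw[thick, dashed] (-0.3,0) -- (-1.2,2.3);
\draw[thick, dashed] (0.3,0) -- (1.2,2.3);
\node at (0,1.6) {$R$};
\node at (-1.1,0.9) {$\delta_i$};
\node at (1.1,0.9) {$\delta_j$};
\node[below] at (0,0) {$\alpha$};
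\node[above] at (0,2.6) {$\beta$};
\node[below] at (-1.6,0) {$e_0$};
\node at (-2,2.2) {$e_i$};
\node at (2,2.2) {$e_j$};
\end{scope}
\end{tikzpicture}
\caption{Left: two of the three sheets of the foam at $p$, with the chord $\epsilon$ of Step~2.
Right: the strip of Step~3, when $j = i + 2$.}
\label{Fig:General}
\end{figure}

\begin{proof}[Proof of Proposition~\ref{Prop:Chord}]
By Lemmas~\ref{Lem:Simple} and~\ref{Lem:Change}(\ref{Itm:ByChord}), we may replace $\calF$ by $\calF[\epsilon]$ whenever $\epsilon$ is a chord that misses $\delta$ and is simple in both $\calF$ and $\calF[\delta]$.
After each such replacement, $f$ again denotes the face containing $\delta$.
By Lemma~\ref{Lem:Chord}(\ref{Itm:Loops}), these replacements never create loops.

\medskip
\noindent
\emph{Step 1: Removing loops.}
Suppose that $\calF$ has a loop.
Lemma~\ref{Lem:Corner} gives a corner chord $\epsilon$ that ends on it.
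Shrink $\epsilon$ away from $\delta$ and replace $\calF$ by $\calF[\epsilon]$.
This lowers the number of loops.
Repeating, we may assume that $\calF$ has no loops.

\medskip
\noindent
\emph{Step 2: Clearing one endpoint.}
Let $e_0$ be a model edge on which $\delta$ ends, and let $p$ be the image in $M$ of that endpoint.
Suppose that some other model edge $e$ of $f$ also passes over $p$.
Since $\delta$ is a chord, it has no endpoint on $e$.
Draw a corner chord $\epsilon$ along $e$, disjoint from $\delta$, and long enough that its small side contains the point of $e$ over $p$.
See the left of Figure~\ref{Fig:General}.

The small side passes over $p$ once and misses the other endpoint of $\delta$.
By (F), in $\calF[\delta]$ it has three corners: the original one, and one at each new vertex.
So $\epsilon$ is simple in both $\calF$ and $\calF[\delta]$, and we may replace $\calF$ by $\calF[\epsilon]$.
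This cuts the small side off from $f$, and so lowers the number of points of $\bdy f$ over $p$.
After at most two such replacements, no other model edge of $f$ lies over the same edge as $e_0$.

\medskip
\noindent
\emph{Step 3: Sliding the other endpoint.}
Let $e_0, \ldots, e_n$ be the model edges met, in order, by one side of $\delta$.
Let $I$ be the set of those $i$ in $\{1, \ldots, n\}$ for which $e_i$ and $e_0$ have different labels.
Then $I$ contains $n$, as $\delta$ is essential.
Since consecutive model edges have different labels, $I$ contains $1$, and successive members of $I$ differ by at most two.

For $i$ in $I$, let $\delta_i$ be an arc from $e_0$ to $e_i$.
By Step~2 this is a chord.
So $\calF[\delta_i]$ lies in $\TT^\circ$ and does not depend on how we draw $\delta_i$.
Now $\delta_1$ is a corner chord, so $\calF \sim \calF[\delta_1]$.
Also $\calF[\delta_n] = \calF[\delta]$.
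It remains to show that $\calF[\delta_i] \sim \calF[\delta_j]$ for successive members $i < j$ of $I$.

Draw $\delta_i$ and $\delta_j$ disjointly, with $\delta_i$ ending very close to $e_{i+1}$ and with $\delta_j$ ending very close to $e_{j-1}$.
Let $R$ be the strip of $f$ between them; see the right of Figure~\ref{Fig:General}.
It meets $\bdy f$ in a segment $\alpha$ of $e_0$ and in a path $\beta$ that has one or two corners.
By Step~1, these corners lie over distinct vertices and $\beta$ embeds in $\calF$.
By Step~2, the images of $\alpha$ and $\beta$ are disjoint.
So no interior point of $\alpha$ or of $\beta$ lies over an endpoint of $\delta_i$ or of $\delta_j$.

By (F), in $\calF[\delta_i]$ the strip $R$ becomes a side of $\delta_j$ whose corners are those of $\beta$, together with one at a new vertex.
Hence $\delta_j$ is a simple chord of $\calF[\delta_i]$.
Symmetrically, $\delta_i$ is a simple chord of $\calF[\delta_j]$.
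Lemma~\ref{Lem:Simple} now gives
\[
\calF[\delta_i] \sim \calF[\delta_i][\delta_j] = \calF[\delta_j][\delta_i] \sim \calF[\delta_j]. \qedhere
\]
\end{proof}

\end{document}
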